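\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tRic}{\widetilde{\mathrm{Ric}}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\renewcommand{\d}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{Approximation of complete weighted manifolds by closed manifolds\\ with Ricci curvature bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

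\begin{document}
\maketitle

\begin{abstract}
We prove that every complete weighted Riemannian manifold satisfying $\RCD(K,N)$ with $N<\infty$ is a pointed measured Gromov--Hausdorff limit of closed Riemannian manifolds with $\Ric\ge K-o(1)$ and dimension at most $N+2$. For an open $n$-manifold without weight, dimension $n+1$ is enough. Hence closed, complete and complete weighted manifolds generate the same Ricci limit spaces.

For $N=\infty$ we obtain the same approximation, in diverging dimension, when the potential has bounded Hessian or satisfies one of two growth conditions. This covers all steady and expanding gradient Ricci solitons, and the shrinking ones with bounded Ricci curvature. The case $N=\infty$ with an arbitrary potential remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Two classes of singular spaces carry a lower Ricci curvature bound. The first consists of the limits of Riemannian manifolds, studied by Cheeger and Colding \cite{CC}. The second consists of the $\RCD(K,N)$ spaces, defined synthetically on the basis of \cite{LV,St1,AGS}. The first class is contained in the second, and it is a well known open problem whether they coincide once collapse and extra dimensions are allowed.

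Some collapse is necessary: three-dimensional non-collapsed limits are topological manifolds \cite{ST}, while the $\RCD(0,3)$ cone over $\R P^2$ is not. In the positive direction, the natural first test is given by the smooth members of the synthetic class, the complete weighted manifolds $(M,g,e^{-f}\vol)$. Here the situation depends on compactness.
\begin{itemize}
\item If $M$ is closed, Lott \cite{Lo} realizes it as a limit of warped products $M\times S^p$ with fibre radius $\delta e^{-f/p}$. Small warped fibres are also an ingredient of recent constructions of wild limit spaces, see e.g.\ \cite{HNW,Zhou}.
\item If $M$ is open, these products are open as well, and their Ricci curvature along the fibres is
\[
(p-1)\delta^{-2}e^{2f/p}+\tfrac1p\big(\Delta f-|\nabla f|^2\big),
\]
which need not be bounded from below for any $\delta$. One cannot simply cut $M$ and double it either, because a lower Ricci bound does not supply large domains with convex boundary.
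\end{itemize}

This paper treats the open case. We call $(M,g,e^{-f}\vol)$ \emph{$K$-approximable} if it is a pointed measured Gromov--Hausdorff limit of \emph{closed} Riemannian manifolds with $\Ric\ge K-o(1)$, endowed with multiples of their volume. We prove the following statements, which to our knowledge are new.
\begin{itemize}
\item[i)] Every complete weighted manifold satisfying $\RCD(K,N)$, $N<\infty$, is $K$-approximable in dimension at most $N+2$ (Theorem \ref{thm:finite}).
\item[ii)] If $M$ is an open $n$-manifold with $\Ric\ge K$, the product of any ball of $M$ with a short circle embeds isometrically in a closed $(n+1)$-manifold with $\Ric\ge K-\eps$ (Theorem \ref{thm:finite}).
\item[iii)] Every limit of complete weighted $\RCD(K,N)$ manifolds is a limit of closed unweighted ones (Corollary \ref{cor:limits}).
\end{itemize}
When $N=\infty$ the dimensions must in general diverge, as they do when Gaussian space is approximated by round spheres. In this setting we show that
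\begin{itemize}
\item[iv)] a complete manifold with $\Ric+\nabla^2f\ge K$ is $K$-approximable in each of three cases: $\nabla^2f$ is bounded; $K\le0$ and $|\nabla f|$ grows at most linearly, or more generally at an Osgood rate; $f$ and $|\nabla f|$ diverge, at any speed, and $\nabla^2f$ is small compared with $|\nabla f|^2$ (Theorem \ref{thm:infinite});
\item[v)] in particular gradient Ricci solitons are limits of closed manifolds with a uniform lower Ricci bound (Corollary \ref{cor:solitons}).
\end{itemize}
Thus the approximation problem is solved completely for smooth spaces with $N<\infty$, and only in part for $N=\infty$. For an arbitrary potential and $K\le0$ we obtain just a weaker statement, with closed weighted manifolds of very negative effective dimension (Theorem \ref{thm:ext}). We make no claim about general non-smooth $\RCD$ spaces.

The proofs rest on three constructions.

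\smallskip
\noindent{\bf (A)} \underline{Stretching.} We multiply metric and measure by the same factor $e^{2w}$. The Hessian of $w$ then drops out of the Bakry--\'Emery tensor, so Laplacian comparison is enough to let $w$ pass from $0$ to an arbitrarily large constant at a small cost in curvature. The transition region does not depend on that constant. Beyond it, any fixed smooth way of closing the manifold becomes almost flat.

The transformation rule is due to Sturm \cite{St2}, see also Han--Sturm \cite{HS}, and it was used by Carron--Mondello--Tewodrose \cite{CMT} to turn Kato bounds into Bakry--\'Emery bounds. Large conformal factors near a boundary go back to Loewner--Nirenberg \cite{LN}. Hochard \cite{Ho} used them to complete domains under a full curvature bound.

\smallskip
\noindent{\bf (B)} \underline{Steepening the potential.} For rapidly growing $f$, construction (A) loses too much curvature in the direction $\nabla f$. We compensate by replacing $f$ with a convex function of $f$. The drift then lets a small conformal factor grow until a level set of $f$ becomes convex. Conformal convexification of boundaries was used earlier, with a loss of curvature depending on the boundary, in \cite{Wa,HS}. Here the loss tends to zero.

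\smallskip
\noindent{\bf (C)} \underline{Thickening.} A compact weighted manifold $\Omega$ with empty or strictly convex boundary is approximated by thin closed hypersurfaces of $\Omega\times\R^{p+1}$. Away from the boundary this is essentially Lott's construction.

\section{Notation and preliminary results}

\subsection{Weighted manifolds and their convergence}

A \emph{weighted manifold} $(M,g,f)$ is a smooth connected Riemannian manifold of dimension $n\ge2$ with a smooth function $f$. It has no boundary unless we say otherwise. We put $\mm:=e^{-f}\vol_g$ and $\Delta_f:=\Delta-\langle\nabla f,\nabla\cdot\rangle$. For $1$-forms, $\alpha\cdot\beta$ is the symmetrized product and $\alpha^2:=\alpha\otimes\alpha$. We set
\[
\Ric_f:=\Ric+\nabla^2f,\qquad \Ric_f^q:=\Ric_f-\tfrac1q\,\d f^2\quad(q\ne0).
\]
The notation $\Ric_f^0$ is used only for constant $f$, and means $\Ric$. A complete $(M,g,f)$ is an $\RCD(K,n+q)$ space, $q\in[0,\infty)$, exactly when $\Ric_f^q\ge Kg$. It is $\RCD(K,\infty)$ exactly when $\Ric_f\ge Kg$. In the first case $K>0$ forces compactness \cite{Qi}.

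We fix $o\in M$ and write $r:=\sfd(o,\cdot)$ and $B_R:=\{r<R\}$. The second fundamental form $\II$ of a boundary refers to the outer normal $\nu$, and is positive for Euclidean balls. For pointed measured Gromov--Hausdorff (pmGH) convergence we follow \cite[Definition 3.24]{GMS}. It implies pointed measured Gromov (pmG) convergence, which is metrizable \cite[Proposition 3.30, Theorems 3.15 and 3.17]{GMS}.

\begin{definition}[Approximable manifolds]
A complete weighted manifold $(M,g,f)$ is \emph{$K$-approximable} if there are closed connected Riemannian manifolds $(P_j,g_j)$, points $o_j\in P_j$ and constants $c_j>0$ such that $\Ric_{g_j}\ge(K-1/j)g_j$ and
\[
(P_j,\sfd_{g_j},c_j\vol_{g_j},o_j)\longrightarrow(M,\sfd,\mm,o)\quad\text{in the pmGH sense.}
\]
If all the $P_j$ have dimension $D$, we say that $M$ is $K$-approximable \emph{in dimension $D$}.
\end{definition}

If $K\ne0$, rescaling $g_j$ by factors tending to $1$ gives $\Ric_{g_j}\ge Kg_j$ for large $j$.

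We say that a weighted $n$-manifold $\Omega$, possibly with boundary, \emph{extends $B_R$} if an open neighbourhood of $\overline B_R$ in $M$ embeds in the interior of $\Omega$, preserving the metric tensor and the potential.

\subsection{Conformal changes}

\begin{lemma}\label{le:conf}
Let $w$ be smooth, $\tilde g:=e^{2w}g$ and $\tilde f:=f+(n-2)w$. Denote by a tilde the objects attached to $(\tilde g,\tilde f)$. Then $\tilde\Delta_{\tilde f}=e^{-2w}\Delta_f$, $\widetilde\II=e^w(\II+\partial_\nu w\,g)$ and
\begin{equation}\label{eq:conf}
\tRic_{\tilde f}=\Ric_f-(\Delta_fw)\,g-2\,\d f\cdot\d w-(n-2)\,\d w^2 .
\end{equation}
Consequently
\begin{align}
\tRic_{\tilde f}^{q'}&\ge\Ric_f^q-\big(\Delta_fw+A|\nabla w|^2\big)g
&&\text{for }0\le q<q'<\infty,\label{eq:c1}\\
\tRic_{\tilde f}&\ge\Ric_f-\sigma^{-2}\d f^2-\big(\Delta_fw+(\sigma^2+n-2)|\nabla w|^2\big)g
&&\text{for any function }\sigma>0,\label{eq:c2}\\
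\tRic_{\tilde f}^{-q}&\ge\Ric_f-\big(\Delta_fw+q|\nabla w|^2\big)g
&&\text{for }q>0,\label{eq:c3}
\end{align}
where $A:=(n+q-2)(n+q'-2)/(q'-q)$.
\end{lemma}

\begin{proof}
The formulas for the Laplacian and for $\II$ are classical, and so are
\begin{align*}
\tRic&=\Ric-(n-2)(\nabla^2w-\d w^2)-\big(\Delta w+(n-2)|\nabla w|^2\big)g,\\
\tilde\nabla^2u&=\nabla^2u-2\,\d u\cdot\d w+\langle\nabla u,\nabla w\rangle g .
\end{align*}
Adding the last two with $u=\tilde f$ gives \eqref{eq:conf}. For a tangent vector $X$ put $x:=\d f(X)$, $b:=\d w(X)$ and $\tilde x:=x+(n-2)b$. Minimizing in $x$ we find
\[
\frac{x^2}q-2xb-(n-2)b^2-\frac{\tilde x^2}{q'}\ge-Ab^2 .
\]
When $q=0$ we have $x=0$, and the same holds with the first term omitted. This is \eqref{eq:c1}. Inequality \eqref{eq:c2} follows from $2xb\le\sigma^{-2}x^2+\sigma^2b^2$. Finally
\[
-2xb-(n-2)b^2+\frac{\tilde x^2}q=-2\tilde xb+(n-2)b^2+\frac{\tilde x^2}q\ge-qb^2,
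\]
which is \eqref{eq:c3}.
\end{proof}

\subsection{Cut-off functions}

An \emph{Osgood function} is a continuous non-decreasing $\sigma:[0,\infty)\to[1,\infty)$ with $\int_0^\infty\d t/\sigma(t)=\infty$. The next lemma is a one-sided variant of the Laplacian cut-offs of \cite{SY,BS}.

\begin{lemma}\label{le:cut}
Let $(M,g,f)$ be complete and non-compact with $\Ric_f\ge Kg$, $K\le0$. Let $\sigma$ be an Osgood function and $R,a>0$. Then there is $Y\in C_c^\infty(M;[0,1])$ with
\begin{equation}\label{eq:cut}
Y=1\ \text{ on }B_R,\qquad \sigma(r)|\nabla Y|\le a,\qquad \Delta_fY\ge-a .
\end{equation}
If $f$ is constant and $\sigma\equiv1$, we can also require $|\Delta Y|\le a$.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:cut} for $a\le1$ and up to a universal multiple of $a$.

\noindent{\bf Step 1: a Lipschitz cut-off.}
Along minimizing geodesics from $o$, Bochner's formula gives $\partial_r\Delta_fr\le-K$ before the cut locus. Hence $\Delta_fr\le C+|K|r$ on $\{r>1\}$ for some $C>0$. As usual this also holds in the sense of distributions, see \cite{WW}.

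The function $\sigma_1(t):=\sigma(t)+C+|K|t$ is again Osgood. Indeed, for some $c>0$ and all $k\ge1$,
\[
\int_{2^{k-1}}^{2^k}\frac{\d t}{\sigma_1(t)}\ge c\min\Big\{1,\frac{2^k}{\sigma(2^k)}\Big\},
\qquad\text{while}\qquad\sum_k\frac{2^k}{\sigma(2^k)}=\infty .
\]
We can therefore find a smooth $\kappa\ge0$, supported in some interval $(R+1,b)$, with
\[
\int\kappa=1,\qquad\kappa\le a/\sigma_1,\qquad\kappa'\le a .
\]
To do so, take a smooth non-increasing function between $1/\sigma_1(t+1)$ and $1/\sigma_1(t)$. Cut it off on the left with slope at most $2$, cut it off on the right far enough that its integral exceeds $2/a$, and normalize.

The function $Y_0:=1-\int_0^r\kappa$ is Lipschitz, equals $1$ on $B_{R+1}$ and is supported in $B_b$. It satisfies $|\nabla Y_0|\le a/\sigma(r)$ a.e., and $\Delta_fY_0\ge-\kappa'(r)-\kappa(r)\sigma_1(r)\ge-2a$ in the sense of distributions.

\noindent{\bf Step 2: smoothing.}
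Let $H_s$ be the heat semigroup of $\Delta_f$ and $Y_s:=H_sY_0$, which is smooth for $s>0$. For $0\le\xi\in C_c^\infty(M)$ we have
\[
\int Y_s\,\Delta_f\xi\,\d\mm=\int Y_0\,\Delta_fH_s\xi\,\d\mm\ge-2a\int H_s\xi\,\d\mm\ge-2a\int\xi\,\d\mm ,
\]
so $\Delta_fY_s\ge-2a$. The Bakry--\'Emery estimate $|\nabla H_su|\le e^{-Ks}H_s|\nabla u|$, see \cite{BGL}, gives $|\nabla Y_s|\le ae^{-Ks}H_s(1/\sigma(r))$. Since $H_su\to u$ locally uniformly for bounded continuous $u$, for small $s$ we have
\[
|Y_s-Y_0|<\tfrac14,\qquad\sigma(r)|\nabla Y_s|\le2a\qquad\text{on }B_{b+1}.
\]
Fix a smooth non-decreasing $\zeta$ with $\zeta=0$ on $(-\infty,\frac14]$ and $\zeta=1$ on $[\frac34,\infty)$. Let $Y:=\zeta(Y_s)$ on $B_{b+1}$ and $Y:=0$ elsewhere. The chain rule gives \eqref{eq:cut} with a universal multiple of $a$.

\noindent{\bf Step 3: the unweighted case.}
By \cite[Chapter I, Theorem 4.2]{SY}, a complete manifold with Ricci curvature bounded from below carries a smooth proper function $\rho\ge0$ with $|\nabla\rho|+|\Delta\rho|$ bounded. Take $Y:=\zeta(1-\rho/L)$ with $L$ large.
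\end{proof}

\section{From compact weighted manifolds to closed manifolds}

\subsection{Thin hypersurfaces}

\begin{proposition}\label{prop:thick}
Let $(\Omega,g,f)$ be a compact weighted manifold whose boundary is empty or strictly convex. Let $p\ge1$ be an integer and $K\in\R$. Assume that $\Ric_f^p\ge Kg$ and, if $p=1$, also that $\Delta_ff\ge K$.

Then for every compact set $U$ in the interior of $\Omega$ there is a function $\varphi\ge0$ on $\Omega$, equal to $e^{-f/p}$ near $U$, such that
\[
P_\delta:=\big\{(x,z)\in\Omega\times\R^{p+1}:\ |z|=\delta\varphi(x)\big\}
\]
is a smooth closed connected manifold whose induced metric has $\Ric\ge K-o(1)$ as $\delta\downarrow0$.
\end{proposition}

\begin{proof}$\ $\\
\noindent{\bf Step 1: choice of $\varphi$.}
We take $\varphi:=e^{-f/p}\chi$, with $\chi\equiv1$ if $\partial\Omega=\emptyset$. Otherwise let $t$ be the distance from $\partial\Omega$. On a collar $t$ is smooth and $-\nabla^2t\ge c_0(g-\d t^2)$ for some $c_0>0$. Fix a smooth non-increasing $\eta\ge0$, equal to $1$ near $0$ and supported in $[0,1)$. For small $\ell>0$ put
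\[
\chi(t):=\int_0^{t/\ell}\frac{\eta(s)}{\sqrt s}\,\d s\Big/\int_0^1\frac{\eta(s)}{\sqrt s}\,\d s .
\]
Then $\chi=1$ for $t\ge\ell$, $\chi^2$ is a positive multiple of $t$ near $t=0$, and $-\chi''\ge\chi'/(2\ell)\ge0$. In the interior of $\Omega$ a direct computation gives
\[
\Ric-p\,\frac{\nabla^2\varphi}\varphi=\Ric_f^p+\frac T\chi,\qquad T:=-p\nabla^2\chi+2\,\d f\cdot\d\chi .
\]
Let $L:=\max|\nabla f|$ and write $X=\alpha\nabla t+X'$ with $X'\perp\nabla t$. Then
\[
T(X,X)\ge\chi'\Big(\frac{p\alpha^2}{2\ell}+pc_0|X'|^2-2L|\alpha|\big(|\alpha|+|X'|\big)\Big)\ge0
\]
if $\ell$ is small enough. We fix such an $\ell$, smaller than the distance from $U$ to $\partial\Omega$. Thus
\begin{equation}\label{eq:phi}
\Ric-p\,\frac{\nabla^2\varphi}\varphi\ge Kg,\qquad\text{and, if }p=1,\qquad-\frac{\Delta\varphi}\varphi=\Delta_ff+\frac{\tr T}\chi\ge K .
\end{equation}
The function $u:=\varphi^2$ is smooth on $\Omega$, positive in the interior, and vanishes on $\partial\Omega$ with non-zero differential. Hence $P_\delta=\{|z|^2=\delta^2u(x)\}$ is a smooth closed hypersurface, and it is clearly connected.

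\noindent{\bf Step 2: the Gauss equation.}
By continuity it is enough to estimate the curvature where $z\ne0$. Put $e:=z/|z|$ and $W:=(1+\delta^2|\nabla\varphi|^2)^{1/2}$. The outer unit normal is $(-\delta\nabla\varphi,e)/W$. The tangent space is the orthogonal sum of a \emph{vertical} part, tangent to the sphere $\{|z|=\mathrm{const}\}$, and a \emph{horizontal} part, made of the vectors $\hat X:=(X,\delta\,\d\varphi(X)e)$.

The shape operator preserves this splitting. On the vertical part it is multiplication by $\kappa:=1/(\delta\varphi W)$. On the horizontal part it is the operator $S$ given by
\[
\langle S\hat X,\hat X\rangle=-\frac\delta W\nabla^2\varphi(X,X),\qquad\text{so that}\qquad
\kappa\langle S\hat X,\hat X\rangle=-\frac{\nabla^2\varphi(X,X)}{\varphi W^2}.
\]
By the Gauss equation the Ricci tensor of $P_\delta$ preserves the splitting too. Its vertical eigenvalue is
\begin{equation}\label{eq:vert}
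\kappa\tr S+(p-1)\kappa^2,
\end{equation}
and its value on $(\hat X,\hat X)$ is
\begin{equation}\label{eq:hor}
\Ric(X,X)-\frac{\delta^2}{W^2}\mathrm{Rm}(X,\nabla\varphi,\nabla\varphi,X)+p\kappa\langle S\hat X,\hat X\rangle+\big\langle\big((\tr S)S-S^2\big)\hat X,\hat X\big\rangle .
\end{equation}
Since $\delta|\nabla\varphi|\le W$, the first two terms add up to at least $-C|\hat X|^2$, with $C$ independent of $\delta$.

\noindent{\bf Step 3: near the boundary.}
By strict convexity, $-\nabla^2u$ is positive definite on $\ker\d u$ along $\partial\Omega$. Hence there are $c,u_0>0$ such that $-\nabla^2u+\d u^2/(4u)\ge2cg$ on $\{0<u\le u_0\}$. On this set, for $\delta^2\le1/(2c)$,
\[
-\frac{\nabla^2\varphi}\varphi=-\frac{\nabla^2u}{2u}+\frac{\d u^2}{4u^2}\ge\frac1u\Big(cg+\frac12\d\varphi^2\Big)\ge\frac cu\big(g+\delta^2\d\varphi^2\big).
\]
Moreover $uW^2=u+\delta^2|\nabla u|^2/4\le u+C'\delta^2$. Therefore
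\[
\kappa S\ge\frac c{u+C'\delta^2}\,\mathrm{Id}.
\]
In particular $S>0$, so $(\tr S)S-S^2\ge0$. By \eqref{eq:vert} and \eqref{eq:hor}, the Ricci curvature is at least $c/(u+C'\delta^2)-C$. We can thus fix $u_1\in(0,u_0]$ such that $\Ric\ge K$ over $\{u\le u_1\}$ for all small $\delta$.

\noindent{\bf Step 4: away from the boundary.}
On $\{u\ge u_1\}$, or on all of $\Omega$ if there is no boundary, we have $W\to1$, $S=O(\delta)$ and $\kappa S\to-\nabla^2\varphi/\varphi$ uniformly as $\delta\downarrow0$. Hence \eqref{eq:hor} converges uniformly to $\Ric-p\nabla^2\varphi/\varphi$. The quantity \eqref{eq:vert} tends uniformly to $+\infty$ if $p\ge2$, and to $-\Delta\varphi/\varphi$ if $p=1$. We conclude by \eqref{eq:phi}.
\end{proof}

\subsection{A criterion for approximability}

\begin{proposition}\label{prop:crit}
Let $(M,g,f)$ be complete. Assume that for all $R,\eps>0$ there is a compact weighted manifold $(\Omega,\tilde g,\tilde f)$, with empty or strictly convex boundary, which extends $B_R$ and has $\tRic_{\tilde f}\ge(K-\eps)\tilde g$. Then $M$ is $K$-approximable.

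It is so in dimension $n+p$ if these manifolds can be chosen with $\tRic_{\tilde f}^p\ge(K-\eps)\tilde g$ for a fixed integer $p\ge1$ and, in case $p=1$, also with $\tilde\Delta_{\tilde f}\tilde f\ge K-\eps$.
\end{proposition}

\begin{proof}
Given $j$, take $R=j$ and $\eps=1/(3j)$. If $p$ is not prescribed, choose $p\ge2$ with $|\d\tilde f|_{\tilde g}^2\le p\eps$ on $\Omega$. In either case $\tRic_{\tilde f}^p\ge(K-2\eps)\tilde g$. Proposition \ref{prop:thick} with $U=\overline B_j$ gives manifolds $P_\delta$ with $\Ric\ge K-1/j$ for small $\delta$.

The projection $\pi:P_\delta\to\Omega$ does not increase lengths. Over $B_j$ the metric of $P_\delta$ is
\begin{equation}\label{eq:warp}
g+\delta^2\d\varphi^2+\delta^2\varphi^2g_{S^p},\qquad\varphi=e^{-f/p}.
\end{equation}
We claim that for small $\delta$ and all $v,v'\in\pi^{-1}(B_{j/3})$,
\[
\sfd(\pi v,\pi v')\le\sfd_{P_\delta}(v,v')\le\sfd(\pi v,\pi v')+1/j .
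\]
For the first inequality, a path from $v$ to $v'$ projects to a path that either stays in $B_j$ or has length at least $4j/3$. For the second, a minimizing geodesic of $M$ from $\pi v$ to $\pi v'$ stays in $B_j$. We lift it with constant $S^p$-coordinate and then move inside a fibre, whose diameter is $O(\delta)$.

Pick $o_j\in\pi^{-1}(o)$. The ball of radius $j/3$ about $o_j$ lies in $\pi^{-1}(B_{j/3})$, and $\pi$ is onto. With $c_j:=(\delta^p\vol(S^p))^{-1}$, formula \eqref{eq:warp} gives
\[
\pi_\sharp(c_j\vol_{P_\delta})=W\mm\quad\text{on }B_j,
\]
and $1\le W\le1+1/j$ there for small $\delta$. Fixing such a $\delta=\delta_j$, the maps $\pi$ realize the pmGH convergence of $P_{\delta_j}$ to $M$.
\end{proof}

\section{Closing up complete manifolds}

\subsection{Extension of balls to closed weighted manifolds}

The following condition allows the dimension parameter to grow at infinity.

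\begin{definition}[Moderate potentials]\label{def:mod}
Let $\Ric_f\ge Kg$. We say that $f$ is \emph{moderate} if for every $\eps>0$ there is an Osgood function $\sigma$ such that
\begin{equation}\label{eq:mod}
\Ric_f-\sigma(r)^{-2}\,\d f^2\ge(K-\eps)g .
\end{equation}
\end{definition}

This holds whenever $|\nabla f|\le\sigma_0(r)$ for an Osgood function $\sigma_0$, for instance $\sigma_0(t)=C(1+t)$. Indeed, for $\eps\le1$ one can take $\sigma=\sigma_0/\sqrt\eps$.

\begin{theorem}[Extension of balls]\label{thm:ext}
Let $(M,g,f)$ be complete and non-compact with $\Ric_f\ge Kg$, $K\le0$, and let $R,\eps>0$. In each of the following cases there is a closed weighted $n$-manifold $(M',\tilde g,\tilde f)$ which extends $B_R$ and has the stated property.
\begin{enumerate}[\rm i)]
\item If $\Ric_f^q\ge Kg$ and $0\le q<q'<\infty$: $\tRic_{\tilde f}^{q'}\ge(K-\eps)\tilde g$. If $q=0$, also $\tilde\Delta_{\tilde f}\tilde f\ge-\eps$.
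\item If $f$ is moderate: $\tRic_{\tilde f}\ge(K-\eps)\tilde g$.
\item For arbitrary $f$ and any given $q>0$: $\tRic_{\tilde f}^{-q}\ge(K-\eps)\tilde g$.
\end{enumerate}
\end{theorem}

\begin{proof}$\ $\\
\noindent{\bf Step 1: an arbitrary closing.}
In case ii) let $\sigma$ satisfy \eqref{eq:mod} with $\eps/2$ in place of $\eps$. In the other cases let $\sigma\equiv1$. Let $a\in(0,1]$ be a small number, to be fixed in Step 2, and let $Y$ be given by Lemma \ref{le:cut} with radius $R+1$. When $q=0$ we take $|\Delta Y|\le a$.

Choose a compact connected smooth domain of $M$ containing $\supp Y$ in its interior, and let $M'$ be its double. By a partition of unity, extend $g$ and $f$ from a neighbourhood of $\supp Y$ in the first copy to a smooth metric and a smooth function on $M'$. We keep the same letters, and extend $f$ by a constant if it is constant. We extend $Y$ by zero. No curvature bound is imposed on these extensions.

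For $\tau\in(0,1)$ define on $M'$
\[
y:=\tau+(1-\tau)Y,\qquad w:=-\log y\ge0,\qquad\tilde g:=e^{2w}g,\qquad\tilde f:=f+(n-2)w .
\]
Since $w=0$ on $B_{R+1}$, the manifold $(M',\tilde g,\tilde f)$ extends $B_R$.

\noindent{\bf Step 2: estimates on $\supp Y$, uniform in $\tau$.}
We have
\begin{equation}\label{eq:w}
e^{-2w}|\nabla w|^2=|\nabla y|^2\le\frac{a^2}{\sigma(r)^2},\qquad
e^{-2w}\Delta_fw=|\nabla y|^2-y\Delta_fy\le a^2+a .
\end{equation}
Insert these bounds in \eqref{eq:c1}, \eqref{eq:c2} or \eqref{eq:c3}, according to the case. The tensor to be estimated is then at least
\[
(K-\eps/2)\,g-Ca\,\tilde g ,
\]
where $C$ depends only on $n,q,q'$. As $K-\eps/2<0$ and $g\le\tilde g$, this is at least $(K-\eps/2-Ca)\tilde g$. We fix $a$ so that $Ca\le\eps/2$ and $(n-2)a\le\eps$. If $q=0$, the identity in \eqref{eq:w} also gives
\[
\tilde\Delta_{\tilde f}\tilde f=(n-2)e^{-2w}\Delta w\ge-(n-2)a\ge-\eps .
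\]

\noindent{\bf Step 3: estimates outside $\supp Y$.}
There $\tilde g=\tau^{-2}g$ and $\tilde f-f$ is constant. Hence the curvature tensors of $(\tilde g,\tilde f)$ coincide with those of $(g,f)$. By compactness of $M'$ they are bounded from below by $-C'g=-C'\tau^2\tilde g$, with $C'$ independent of $\tau$. For small $\tau$ we have $-C'\tau^2\ge-\eps\ge K-\eps$. If $q=0$, then $\tilde f$ is constant on this set, so $\tilde\Delta_{\tilde f}\tilde f=0$.
\end{proof}

\subsection{Approximation in bounded dimension}

\begin{theorem}[Smooth $\RCD(K,N)$ spaces are limits of closed manifolds]\label{thm:finite}
Let $(M^n,g,f)$ be complete with $\Ric_f^q\ge Kg$ for some $K\in\R$ and $q\in[0,\infty)$. Then $M$ is $K$-approximable in dimension $n+\max\{2,\lfloor q\rfloor+1\}$.

If $f=0$ and $K\le0$, then $M$ is $K$-approximable in dimension $n+1$. Moreover, for all $R,\eps>0$ and all sufficiently small $\delta$, there is a closed $(n+1)$-manifold with $\Ric\ge K-\eps$ which contains an open set isometric to the product of $B_R$ with the circle of radius $\delta$.
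\end{theorem}

\begin{proof}
Let $p:=\max\{2,\lfloor q\rfloor+1\}$ for the first statement and $p:=1$ for the second, so that $p>q$. If $M$ is compact, apply Proposition \ref{prop:crit} with $\Omega=M$. If it is not, then $K\le0$, and we apply Proposition \ref{prop:crit} to the manifolds given by Theorem \ref{thm:ext} i) with $q'=p$. For the last assertion, observe that when $f=0$ we have $\varphi=1$ on $B_R$, so that \eqref{eq:warp} is a product metric.
\end{proof}

\begin{corollary}[Closed manifolds generate all Ricci limits]\label{cor:limits}
Let $X$ be a pmG-limit of complete weighted manifolds satisfying $\RCD(K,N)$, $N<\infty$. Then $X$ is a pmG-limit of closed Riemannian manifolds with $\Ric\ge K-o(1)$ and dimension at most $N+2$, endowed with multiples of their volume. If the original manifolds are unweighted and $n$-dimensional, and $K\le0$, the dimension can be taken to be $n+1$.
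\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:finite} to each term of the sequence. Since pmG-convergence is metrizable, a diagonal argument concludes.
\end{proof}

\section{Approximation in diverging dimension}

\subsection{The main result for $N=\infty$}

Below, $|\nabla^2f|$ denotes the operator norm and $c_n:=1/(4n+32)$.

\begin{theorem}\label{thm:infinite}
Let $(M^n,g,f)$ be complete with $\Ric_f\ge Kg$. Then $M$ is $K$-approximable in each of the following cases.
\begin{enumerate}[\rm (a)]
\item $K\le0$ and $f$ is moderate.
\item $f\to+\infty$ and $|\nabla f|\to\infty$ at infinity, and $|\nabla^2f|\le c_n|\nabla f|^2$ outside a compact set.
\item $\nabla^2f$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
If $M$ is compact, Proposition \ref{prop:crit} applies with $\Omega=M$. So let $M$ be non-compact.

\smallskip
\noindent{\bf (a)} Combine Theorem \ref{thm:ext} ii) with Proposition \ref{prop:crit}.

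\smallskip
\noindent{\bf (b)} We verify the hypothesis of Proposition \ref{prop:crit} for given $R,\eps>0$.

\noindent{\bf Step 1: the construction.}
Fix $s_0$ so large that $\overline B_R\subset\{f<s_0\}$ and that
\[
|\nabla^2f|\le c_n|\nabla f|^2,\qquad|\nabla f|^2\ge\max\{1,24K\}\qquad\text{on }\{f\ge s_0\}.
\]
For $s_1>s_0+1$ let $\Omega$ be the component of $\{f\le s_1\}$ containing $o$. It is compact, and its boundary is smooth and contained in $\{f=s_1\}$. Fix a smooth non-decreasing $\beta$ with $\beta=0$ on $(-\infty,s_0]$ and $\beta=1$ on $[s_0+1,\infty)$. Put
\[
a(s):=\frac{\beta(s)\,e^{(s-s_1)/2}}{n+14},\qquad w:=\int_{-\infty}^fa(s)\,\d s,\qquad F:=f+8w .
\]
From now on $a$ and $a'$ stand for $a(f)$ and $a'(f)$. On $\Omega$ we have $0\le w\le2a$ and $a\le1/(n+14)\le1/16$.

Apply Lemma \ref{le:conf} to $(g,F)$, that is, let $\tilde g:=e^{2w}g$ and $\tilde f:=F+(n-2)w$. Since $w=0$ on $\{f\le s_0\}$, the manifold $(\Omega,\tilde g,\tilde f)$ extends $B_R$. From $\d w=a\,\d f$ and $\d F=(1+8a)\d f$, formula \eqref{eq:conf} gives
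\begin{equation}\label{eq:steep}
\begin{split}
\tRic_{\tilde f}={}&\Ric_f+8a\nabla^2f+\big(8a'-2a-(n+14)a^2\big)\d f^2\\
&+\big((a+8a^2-a')|\nabla f|^2-a\Delta f\big)g .
\end{split}
\end{equation}

\noindent{\bf Step 2: the curvature bound.}
On the fixed compact set $\{f\le s_0+1\}$, the function $w$ tends to $0$ in $C^2$ as $s_1\to\infty$. Hence $\tRic_{\tilde f}\ge(K-\eps)\tilde g$ there for large $s_1$.

On $\Omega\cap\{f\ge s_0+1\}$ we have $a'=a/2$. The coefficient of $\d f^2$ in \eqref{eq:steep} is then $a(2-(n+14)a)\ge0$, and so
\[
\tRic_{\tilde f}\ge\Big(K+a|\nabla f|^2\big(\tfrac12-(n+8)c_n\big)\Big)g=\Big(K+\frac a4|\nabla f|^2\Big)g .
\]
If $K\le0$, this is at least $Ke^{2w}g=K\tilde g$. If $K>0$, the bound $2w\le4a\le1/4$ gives $e^{2w}-1\le6a$. Together with $|\nabla f|^2\ge24K$, this yields the same conclusion.

\noindent{\bf Step 3: convexity of the boundary.}
On $\partial\Omega$ we have $\nu=\nabla f/|\nabla f|$, so that
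\[
\II=\frac{\nabla^2f}{|\nabla f|}\ge-c_n|\nabla f|\,g,\qquad\partial_\nu w=\frac{|\nabla f|}{n+14}.
\]
Since $c_n<1/(n+14)$, Lemma \ref{le:conf} gives $\widetilde\II>0$.

\smallskip
\noindent{\bf (c)} Let $|\nabla^2f|\le\Lambda$. Then $|\nabla f|$ grows at most linearly, so for $K\le0$ we are in case (a).

Let $K>0$, let $\gamma:[0,L]\to M$ be a unit speed minimizing geodesic from $o$ with $L\ge2$, and put $h:=f\circ\gamma$. With $\psi(t):=\min\{t,1,L-t\}$, the second variation formula gives
\[
\int_0^L\psi^2(K-h'')\,\d t\le\int_0^L\psi^2\,\Ric(\dot\gamma,\dot\gamma)\,\d t\le2(n-1).
\]
Since $\int_0^L\psi^2h''\,\d t\le h'(L)-h'(0)+2\Lambda$, we obtain $h'(L)\ge KL-C$, with $C$ independent of $\gamma$. Hence $|\nabla f|\ge Kr-C$ for $r\ge2$. Applying the same bound to the initial segments of $\gamma$ and integrating, we get $f\to+\infty$. Thus (b) applies.
\end{proof}

\begin{remark}[The dimensions must diverge]{\rm
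If $K>0$ and $M$ is non-compact, as for Gaussian space, no sequence of bounded dimension can do. By the Bonnet--Myers theorem its limit would have finite diameter.
}\hfill$\blacksquare$\end{remark}

\subsection{Consequences: solitons, heat flows and spectra}

\begin{corollary}[Gradient Ricci solitons]\label{cor:solitons}
Let $(M,g)$ be complete with $\Ric+\nabla^2f=Kg$. Then $(M,g,f)$ is $\min\{K,0\}$-approximable. It is $K$-approximable if $K\le0$ or if $\Ric$ is bounded.
\end{corollary}

\begin{proof}
On a complete gradient Ricci soliton $|\nabla f|$ grows at most linearly \cite{Zh}. Hence Theorem \ref{thm:infinite}(a) applies with the constant $\min\{K,0\}$. If $\Ric$ is bounded, so is $\nabla^2f$, and (c) applies.
\end{proof}

\begin{corollary}[Heat flows and spectra]
In the setting of Theorem \ref{thm:infinite}, let $P_j$ be the approximating closed manifolds. Then their heat flows converge to that of $\Delta_f$, in the sense that $L^2$-strongly converging initial data give $L^2$-strongly converging solutions. If $K>0$, then for every $k$ the $k$-th Laplace eigenvalue of $P_j$ converges to the $k$-th eigenvalue of $-\Delta_f$.
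\end{corollary}

\begin{proof}
Along a pmG-converging sequence of $\RCD(K',\infty)$ spaces, the heat flows converge in the stated sense by \cite[Theorem 6.11]{GMS}. If $K'>0$ and the masses are finite, the eigenvalues converge by \cite[Theorem 7.8]{GMS}. Neither result requires a bound on the dimension. We apply them with $K'=K-1$ and, for large $j$, with $K'=K/2$ respectively.
\end{proof}

\begin{remark}[What is left open]{\rm
Proposition \ref{prop:crit} also covers arbitrary potentials on manifolds exhausted by compact domains with strictly convex boundary. We do not know whether every complete manifold with $\Ric_f\ge Kg$ is $K$-approximable. For $K\le0$, Theorem \ref{thm:ext} iii) shows that the only term we fail to control is $\d\tilde f^2/q$, with $q$ as large as we like. We also do not know whether dimension $n+1$ in Theorem \ref{thm:finite} can be lowered to $n$.
}\hfill$\blacksquare$\end{remark}

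\end{document}
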